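\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral inequalities for boundary representations]{A short proof of the spectral inequalities for boundary representations of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer proved a one parameter deformation of Haagerup's inequality for the boundary representations $\pi_s$, $0\le s\le 1$, of a hyperbolic group. We give a short proof of his theorem, for spheres of any thickness and with an explicit constant independent of $s$. It consists of one counting lemma, deduced from the four point condition, and two applications of the Cauchy--Schwarz inequality. It needs no approximation by step functions, no estimate of the measure of balls or shadows, and no interpolation.
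\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Property RD and the boundary}
Let $\Gamma$ be a discrete group of isometries of a proper metric space $(X,d)$ with a base point $o$. Put $|\gamma|:=d(o,\gamma o)$ and, for $R>0$ and an integer $n\ge0$,
\[
S^{\Gamma}_{n,R}:=\{\gamma\in\Gamma \mid nR\le|\gamma|<(n+1)R\}.
\]
For a representation $\pi$ and a finitely supported $f:\Gamma\to\mathbb C$, write $\pi(f):=\sum_\gamma f(\gamma)\pi(\gamma)$. \emph{Property RD} asks that the regular representation satisfy $\|\lambda_\Gamma(f)\|_{op}\le P(n)\|f\|_2$ for some polynomial $P$ and all $f$ supported on $S^\Gamma_{n,R}$. It was established for free groups by Haagerup \cite{Haa}, and for hyperbolic groups by Jolissaint \cite{Jo} and de la Harpe \cite{dlH}. Boyer \cite{Boy} placed this inequality in a family of inequalities on the Gromov boundary.

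His setting, which we keep throughout, is the following. The space $X$ is proper, roughly geodesic and strongly hyperbolic, and $\Gamma$ is non-elementary and acts cocompactly. Let $\alpha>0$ be the exponential growth rate of $\Gamma$ and let $\nu_o$ be the Patterson--Sullivan measure on $\partial X$. The \emph{boundary representations} act on $L^2(\partial X,\nu_o)$ by
\begin{equation}\label{repre}
\pi_s(\gamma)v(\xi):=\Big(\frac{d\gamma_*\nu_o}{d\nu_o}(\xi)\Big)^{s}\,v(\gamma^{-1}\xi).
\end{equation}
The role of the polynomial is played by the increasing functions of $t\ge 0$
\begin{equation}\label{omega}
\omega_\sigma(t):=\frac{2\sinh(\sigma\alpha t)}{1-e^{-2\sigma\alpha}}\quad(\sigma>0),\qquad \omega_0(t):=t.
\end{equation}

\subsection{Result}
Our purpose is to give a simple proof of the main theorem of \cite{Boy}. It is Theorem 1.2 there, stated for $R$ large enough.

\begin{theorem}\label{main}
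Let $\Gamma$ be a non-elementary discrete group of isometries acting cocompactly on a proper, roughly geodesic, strongly hyperbolic space. For every $R>0$ there is $C>0$ such that
\[
\|\pi_s(f)\|_{op}\le C\Big(1+\omega_{|s-\frac12|}(nR)\Big)\|f\|_2
\]
whenever $s\in[0,1]$, $n\ge0$ is an integer and $f:\Gamma\to\mathbb C$ is supported on $S^\Gamma_{n,R}$.
\end{theorem}

The case $s=\frac12$ gives property RD for $\Gamma$, because $\|\lambda_\Gamma(f)\|_{op}\le\|\pi_{\frac12}(|f|)\|_{op}$ by a lemma of Shalom \cite[Lemma 2.3]{Sh}. Every non-elementary hyperbolic group is covered, since it acts on itself endowed with a Green metric \cite{BHM,NS}. The other values of $s$ are used by Boyer and Picaud \cite{BP} in their study of asymptotic Schur relations.

\subsection{Earlier work}
We take two ideas from \cite{Boy}. The first is to cut $\partial X$ into pieces $A_k(\gamma)$ on which the derivative of $\gamma$ is nearly constant. This is a boundary version of Haagerup's decomposition according to the number of cancellations \cite{Haa}. The second is that the rectangles $A_k(\gamma)\times\gamma^{-1}A_k(\gamma)$ have bounded multiplicity as $\gamma$ runs over a sphere \cite[Proposition 6.1]{Boy}, a statement inspired by Bader and Muchnik \cite{BM}. We prove it afresh, by three applications of the hyperbolicity inequality.

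Most of the work in \cite{Boy} lies in passing from the multiplicity bound to the theorem. Vectors are approximated by step functions on Vitali partitions of the boundary. Ahlfors regularity and the distortion of visual metrics are then used to count the cells met by a translate of a given cell, and the cases $k\le n/2$ and $k\ge n/2$ are estimated separately (Sections 5, 6.2, 7 and Proposition 8.1 there). We replace all of this by inequality \eqref{local} below, which is the Cauchy--Schwarz inequality followed by a change of variables.

We know of no other proof of Theorem \ref{main}, but two recent papers on the unitary boundary representation are close to ours. Delord \cite{De} treats free groups at $s=\frac12$ with the same pieces and the same multiplicity bound. He forms a sum of tensor products of truncated operators, bounds it on $L^1$ and on $L^\infty$ of the square of the boundary, and applies the Riesz--Thorin theorem. Our argument does without these steps, also in the case of a tree. Boyer and Nguyen \cite{BN} treat groups acting on $\widetilde A_2$ buildings. They control their foldings of type A by the multiplicity of rectangles in the square of the boundary, and those of type B by interpolation. We therefore claim no priority for the principle of summing over rectangles. Our contribution is a direct proof, based on that principle alone, for all hyperbolic groups and all $s$ at once.

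\subsection{Organization of the paper}
Section \ref{sec2} recalls the definitions. Section \ref{sec3} introduces the pieces $A_k(\gamma)$ and bounds their multiplicity. Theorem \ref{main} is proved in Section \ref{sec4}. Section \ref{sec5}, which is not needed for the theorem, records what the same argument gives on $L^p$.

\section{Preliminaries}\label{sec2}

\subsection{Strongly hyperbolic spaces}
The Gromov product is $(x,y)_w:=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)$. The space $X$ is \emph{strongly hyperbolic} if, for some $\epsilon>0$,
\[
e^{-\epsilon(x,y)_w}\le e^{-\epsilon(x,z)_w}+e^{-\epsilon(z,y)_w}\qquad(x,y,z,w\in X).
\]
With $\delta:=(\log2)/\epsilon$, this implies
\begin{equation}\label{hyp}
(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-\delta.
\end{equation}
Written in terms of distances, \eqref{hyp} is the \emph{four point condition}
\begin{equation}\label{four}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta.
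\end{equation}
In a strongly hyperbolic space, $(\cdot,\cdot)_w$ extends continuously to $X\cup\partial X$ \cite{NS}. Hence \eqref{hyp} holds for $x,y,z\in X\cup\partial X$. Likewise, the identity
\begin{equation}\label{sum}
(\xi,\gamma o)_o+(\gamma^{-1}\xi,\gamma^{-1}o)_o=|\gamma|,
\end{equation}
which is immediate for $\xi\in X$, holds for $\xi\in\partial X$. Both terms on the left are non-negative.

\subsection{Rough geodesics}
The space $X$ is \emph{roughly geodesic} if there is $C_X\ge0$ such that any two points are the endpoints of a map $r:[0,b]\to X$ with $\big|d(r(t),r(t'))-|t-t'|\big|\le C_X$ for all $t,t'$. We use this only to move from $o$ towards a boundary point. With $c:=\frac52C_X+\delta$, for all $\xi\in\partial X$ and $t\ge0$ there is $x\in X$ with
\begin{equation}\label{ray}
d(o,x)\le t+c\qquad\text{and}\qquad(x,\xi)_o\ge t.
\end{equation}
Indeed, put $T:=t+\frac32C_X+\delta$ and take $z\in X$ with $(z,\xi)_o\ge T+C_X$. Since $d(o,z)\ge(z,\xi)_o$, a rough geodesic $r:[0,b]\to X$ from $o$ to $z$ has $b\ge T$. The point $x:=r(T)$ satisfies $d(o,x)\le T+C_X$ and $(x,z)_o\ge T-\frac32C_X=t+\delta$, so \eqref{hyp} gives \eqref{ray}.

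\subsection{Cocompact actions}
For every $D\ge0$ we have
\begin{equation}\label{proper}
\mathfrak m(D):=\sup_{x,y\in X}\#\{\gamma\in\Gamma\mid d(x,\gamma y)\le D\}<\infty.
\end{equation}
Indeed, by cocompactness every point of $X$ lies within a fixed distance $\rho$ of $\Gamma o$. Choose $g,h\in\Gamma$ with $d(x,go)\le\rho$ and $d(y,ho)\le\rho$. Then $d(x,\gamma y)\le D$ implies $|g^{-1}\gamma h|\le D+2\rho$, and only finitely many elements of $\Gamma$ have length at most $D+2\rho$.

\subsection{The Patterson--Sullivan measure}
The Borel probability measure $\nu_o$ is \emph{conformal of dimension $\alpha$}, that is,
\begin{equation}\label{conformal}
\frac{d\gamma_*\nu_o}{d\nu_o}(\xi)=e^{\alpha\beta_\xi(o,\gamma o)},\qquad\text{where}\quad\beta_\xi(o,\gamma o):=2(\xi,\gamma o)_o-|\gamma|.
\end{equation}
We use no other property of $\nu_o$.

\section{Horospherical decomposition and use of cocompactness}\label{sec3}

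Fix $R>0$ and $n\ge0$. Write $S:=S^\Gamma_{n,R}$ and $N:=\lfloor nR\rfloor$, so that
\begin{equation}\label{length}
N\le|\gamma|<N+R+1\qquad(\gamma\in S).
\end{equation}

\subsection{The decomposition}
For $\gamma\in S$, we partition $\partial X$ into the $N+1$ Borel sets
\begin{align*}
A_k(\gamma)&:=\{\xi\in\partial X\mid k\le(\xi,\gamma o)_o<k+1\}\qquad(0\le k<N),\\
A_N(\gamma)&:=\{\xi\in\partial X\mid N\le(\xi,\gamma o)_o\},
\end{align*}
some of which may be empty. By \eqref{sum} and \eqref{length}, for all $0\le k\le N$,
\begin{equation}\label{two}
(\xi,\gamma o)_o\ge k\ \text{ if }\xi\in A_k(\gamma),\qquad
(\eta,\gamma^{-1}o)_o\ge N-k-1\ \text{ if }\eta\in\gamma^{-1}A_k(\gamma).
\end{equation}
Since $\beta_\xi(o,\gamma o)=2(\xi,\gamma o)_o-|\gamma|=|\gamma|-2(\gamma^{-1}\xi,\gamma^{-1}o)_o$, these two inequalities bound $\beta_\xi(o,\gamma o)$ from below and from above:
\begin{equation}\label{busemann}
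|\beta_\xi(o,\gamma o)-(2k-N)|\le R+3\qquad(\xi\in A_k(\gamma)).
\end{equation}

\subsection{Bounded multiplicity}
A word of length $N$ is determined by its first $k$ letters and its last $N-k$ letters. The next lemma is the coarse form of this fact. Put $\mathfrak m:=\mathfrak m(R+3+2c+6\delta)$, a number that does not depend on $n$.

\begin{lemma}\label{mult}
Let $0\le k\le N$. A point $(\xi,\eta)\in\partial X\times\partial X$ lies in $A_k(\gamma)\times\gamma^{-1}A_k(\gamma)$ for at most $\mathfrak m$ elements $\gamma\in S$.
\end{lemma}

\begin{proof}
Use \eqref{ray} to choose $x,y\in X$, independently of $\gamma$, with
\[
d(o,x)\le k+c,\quad(x,\xi)_o\ge k,\qquad d(o,y)\le N-k+c,\quad(y,\eta)_o\ge N-k.
\]
Let $\gamma\in S$ be such that $(\xi,\eta)\in A_k(\gamma)\times\gamma^{-1}A_k(\gamma)$. By \eqref{two} and \eqref{hyp}, we have $(x,\gamma o)_o\ge k-\delta$ and $(y,\gamma^{-1}o)_o\ge N-k-1-\delta$. Expanding these two products gives
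\[
d(x,\gamma o)\le|\gamma|-k+c+2\delta,\qquad
d(\gamma y,o)=d(y,\gamma^{-1}o)\le|\gamma|-(N-k)+c+2\delta+2.
\]
The four point condition \eqref{four} for $x,\gamma y,o,\gamma o$ now yields
\begin{align*}
d(x,\gamma y)+|\gamma|&\le\max\{d(x,o)+d(y,o),\ d(x,\gamma o)+d(\gamma y,o)\}+2\delta\\
&\le\max\{N+2c,\ 2|\gamma|-N+2c+4\delta+2\}+2\delta.
\end{align*}
By \eqref{length}, it follows that $d(x,\gamma y)\le R+3+2c+6\delta$. By \eqref{proper}, at most $\mathfrak m$ elements $\gamma$ satisfy this.
\end{proof}

\section{Proof of the spectral inequalities}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v,w$ be unit vectors of $L^2(\partial X,\nu_o)$. For $\gamma\in S$ and $0\le k\le N$, put
\[
a_k(\gamma):=\|\mathbf 1_{\gamma^{-1}A_k(\gamma)}\,v\|_2\;\|\mathbf 1_{A_k(\gamma)}\,w\|_2.
\]
The square of this number is an integral over a rectangle, so Lemma \ref{mult} gives
\begin{equation}\label{square}
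\sum_{\gamma\in S}a_k(\gamma)^2=\sum_{\gamma\in S}\ \iint_{A_k(\gamma)\times\gamma^{-1}A_k(\gamma)}|w(\xi)|^2|v(\eta)|^2\,d\nu_o(\xi)\,d\nu_o(\eta)\le\mathfrak m.
\end{equation}

For every Borel set $A$, a change of variables gives $\|\mathbf 1_A\,\pi_{\frac12}(\gamma)v\|_2=\|\mathbf 1_{\gamma^{-1}A}\,v\|_2$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{local}
\int_{A_k(\gamma)}|\pi_{\frac12}(\gamma)v|\,|w|\,d\nu_o\le a_k(\gamma).
\end{equation}
By \eqref{conformal} and \eqref{busemann}, with $C_0:=e^{\alpha(R+3)/2}$ we have, almost everywhere on $A_k(\gamma)$,
\[
|\pi_s(\gamma)v|\le C_0\,e^{(s-\frac12)\alpha(2k-N)}\,|\pi_{\frac12}(\gamma)v|.
\]
Sum over $k$ and $\gamma$ using \eqref{local}, and then apply the Cauchy--Schwarz inequality in $\gamma$ together with \eqref{square}:
\begin{align*}
|\langle\pi_s(f)v,w\rangle|&\le C_0\sum_{k=0}^Ne^{(s-\frac12)\alpha(2k-N)}\sum_{\gamma\in S}|f(\gamma)|\,a_k(\gamma)\\
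&\le C_0\sqrt{\mathfrak m}\,\|f\|_2\sum_{k=0}^Ne^{(s-\frac12)\alpha(2k-N)}.
\end{align*}
By the symmetry $k\mapsto N-k$, the last sum depends on $s$ only through $\sigma:=|s-\frac12|$. It is geometric, and by \eqref{omega} it equals
\[
\sum_{k=0}^{N}e^{\sigma\alpha(N-2k)}=\omega_\sigma(N)+e^{-\sigma\alpha N}\le\omega_\sigma(nR)+1,
\]
including when $\sigma=0$. This proves the theorem with $C=e^{\alpha(R+3)/2}\sqrt{\mathfrak m}$.
\end{proof}

\section{A remark about \texorpdfstring{$L^p$}{Lp} boundary representations}\label{sec5}

Formula \eqref{repre} also defines a representation $\pi_z$ on $L^p(\partial X,\nu_o)$ for complex $z$, and the proof carries over.

\begin{prop}
Keep the assumptions of Theorem \ref{main}. Let $1<p<\infty$, let $p'$ be the conjugate exponent, and let $z\in\mathbb C$ have real part $s\in[0,1]$. For every $f$ supported on $S^\Gamma_{n,R}$,
\[
\|\pi_z(f)\|_{L^p\to L^p}\le e^{\alpha(R+3)}\sqrt{\mathfrak m}\,\Big(1+\omega_{|s-\frac1p|}(nR)\Big)\|f\|_{\min\{p,p'\}}.
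\]
\end{prop}

\begin{proof}
Take unit vectors $v\in L^p$ and $w\in L^{p'}$, and put $a_k(\gamma):=\|\mathbf 1_{\gamma^{-1}A_k(\gamma)}v\|_p\,\|\mathbf 1_{A_k(\gamma)}w\|_{p'}$. Both factors are at most $1$. So for $q:=\max\{p,p'\}$ we obtain, as in \eqref{square},
\[
\sum_{\gamma\in S}a_k(\gamma)^q\le\sum_{\gamma\in S}\|\mathbf 1_{\gamma^{-1}A_k(\gamma)}v\|_p^p\,\|\mathbf 1_{A_k(\gamma)}w\|_{p'}^{p'}\le\mathfrak m.
\]
We have $|\pi_z(\gamma)v|=|\pi_s(\gamma)v|$ and $\|\mathbf 1_A\pi_{\frac1p}(\gamma)v\|_p=\|\mathbf 1_{\gamma^{-1}A}v\|_p$. Thus \eqref{busemann} and H\"older's inequality on each $A_k(\gamma)$ give
\[
|\langle\pi_z(f)v,w\rangle|\le e^{\alpha(R+3)}\sum_{k=0}^Ne^{(s-\frac1p)\alpha(2k-N)}\sum_{\gamma\in S}|f(\gamma)|\,a_k(\gamma).
\]
By H\"older's inequality again, the inner sum is at most $\mathfrak m^{1/q}\|f\|_{\min\{p,p'\}}$, and $\mathfrak m^{1/q}\le\sqrt{\mathfrak m}$. The sum over $k$ is evaluated as before, with $\sigma=|s-\frac1p|$.
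\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} U. Bader and R. Muchnik, \emph{Boundary unitary representations---irreducibility and rigidity}, J. Mod. Dyn. \textbf{5} (2011), 49--69.

\bibitem{BHM} S. Blach\`ere, P. Ha\"issinsky and P. Mathieu, \emph{Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 683--721.

\bibitem{Boy} A. Boyer, \emph{Spherical functions and rapid decay for hyperbolic groups}, arXiv:1812.10753.

\bibitem{BN} A. Boyer and T. Nguyen, \emph{Property RD for $\widetilde A_2$ groups and boundary representations}, arXiv:2610.26506.

\bibitem{BP} A. Boyer and J.-C. Picaud, \emph{Riesz operators and some spherical representations for hyperbolic groups}, arXiv:2201.00077.

\bibitem{De} G. Delord, \emph{A Riesz--Thorin approach to the rapid decay property for free groups}, arXiv:2606.19880.

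\bibitem{Haa} U. Haagerup, \emph{An example of a nonnuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 771--774.

\bibitem{Jo} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. \textbf{317} (1990), 167--196.

\bibitem{NS} B. Nica and J. \v{S}pakula, \emph{Strong hyperbolicity}, Groups Geom. Dyn. \textbf{10} (2016), 951--964.

\bibitem{Sh} Y. Shalom, \emph{Rigidity, unitary representations of semisimple groups, and fundamental groups of manifolds with rank one transformation group}, Ann. of Math. (2) \textbf{152} (2000), 113--182.

\end{thebibliography}

\end{document}
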